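\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Critical speeding-up in the random-cluster model with $q\le1$}
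\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the heat-bath dynamics of the random-cluster model with cluster weight $0<q\le1$. At the self-dual point of the square lattice, we
prove that the sum of squared cluster sizes, the size of the cluster at the origin, and crossings of large rectangles all have
autocorrelation times which are sublinear in the volume. For this whole range of $q$, this confirms the critical speeding-up observed
numerically by Deng, Garoni and Sokal, and extends the theorem of Benjamini, Kalai and Schramm that crossings are noise sensitive. In
arbitrary dimension, we prove that cluster sizes speed up whenever the size of the cluster at the origin is tight and has divergent second
moment. For $q<1$ neither Fourier analysis nor the FKG inequality is available. Our main tool is a new Poincar\'e inequality, valid on every
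graph, in which only the edges of the explored clusters appear.
\end{abstract}

\section{Introduction}
The single-edge heat-bath dynamics, which goes back to Sweeny~\cite{Sweeny}, is the basic Markov chain for the Fortuin--Kasteleyn
random-cluster model. It is of particular importance when the cluster weight $q$ is less than $1$, since cluster algorithms of
Swendsen--Wang type do not apply there. Deng, Garoni and Sokal~\cite{DGS} found in simulations that this chain becomes \emph{more}
efficient at criticality. They measured the autocorrelation time of $\sS_2$, the sum of squared cluster sizes, and observed that for $q$
below about $2$ it is a vanishing fraction of one sweep of the lattice. They called this \emph{critical speeding-up}. Most of their data
concern the self-dual point of the square lattice, and the effect is strongest for $q<1$.

When $q=1$ the edges evolve independently, and the question belongs to the theory of noise sensitivity~\cite{GS}. Benjamini, Kalai and
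Schramm~\cite{BKS} proved that critical planar crossings are noise sensitive. Schramm and Steif~\cite{SS} obtained polynomial rates by
bounding Fourier coefficients in terms of the revealment of a randomised algorithm, and the sharp rates were found in~\cite{GPS}. El\c{c}i
and Garoni~\cite{EG} used Fourier analysis and the Schramm--Steif theorem to establish critical speeding-up for the cluster at the origin,
on binary trees and high-dimensional tori.

These arguments all rely on the product structure. A non-spectral approach was developed by Tassion and Vanneuville~\cite{TV}, who also
treated crossings in the Ising model at high temperature~\cite{TVIsing}, and a decision-tree inequality for $q\ge1$ was proved
in~\cite{DRT}. Those works use positive association, which fails when $q<1$. To our knowledge, neither critical speeding-up nor noise
sensitivity of crossings has previously been proved for any $q\in(0,1)$.

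In this article we prove both, for every $q\in(0,1]$, at the self-dual point of the square lattice. We also prove a criterion for speeding
up which applies to tori of every dimension. The main step is the following inequality. Let $\sF$ record the clusters of a given set of
vertices. Then, on any graph and for any function $g$,
\begin{equation}
\label{eq:intro}
\var\big(\EE[g\mid\sF]\big)\le\EE\sum_{e}\big(g(\omega)-g(\omega\setminus e)\big)^2\;,
\end{equation}
where the sum is over \emph{the open edges of those clusters only}. With the sum over all open edges this is a known Poincar\'e inequality,
which reflects the log-concavity discovered in~\cite{ALOV,BH}. The localised form is not evident, because for $q<1$ exposing a cluster
changes the law of edges far from it. We obtain it by comparing a Bochner identity on the whole graph with the same identity on the
unexplored part. It then takes the place of the Schramm--Steif theorem.

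\subsection{Outline}
Section~\ref{subsec:dynamics} defines the dynamics, and section~\ref{subsec:results} states the main results.
Section~\ref{subsec:autocorrelations} expresses autocorrelation times through a Dirichlet form and derives the Bochner identity. In
section~\ref{subsec:algorithms} we state~\eqref{eq:intro} precisely, and use it to bound autocorrelation times by revealment and
predictability. This bound is applied to transitive graphs in section~\ref{sec:transitive}, and to the square lattice in
section~\ref{sec:square}. Section~\ref{sec:proofs} contains the proofs of the two inequalities stated in section~\ref{subsec:algorithms}.

\subsection{Notation}
Apart from $\ZZ^2$ and regular trees, graphs $G=(V,E)$ are finite. They may have loops and multiple edges unless called simple. The
$d$-dimensional torus of side $L$ is $\TT^d_L$. A configuration is a set $\omega\subseteq E$ of open edges. We write
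$\one_e:=\one(e\in\omega)$, let $k(\omega)$ be the number of clusters of $(V,\omega)$, and let $C_x$ be the vertex set of the cluster of
$x$. The event $y\in C_x$ is denoted $x\leftrightarrow y$. We use $a\ll b$ and $b\gg a$ to mean $a=O(b)$, and $a=\Theta(b)$ to mean
$a\ll b\ll a$.

\section{Definitions and results}
\subsection{Heat-bath dynamics and autocorrelations}
\label{subsec:dynamics}
Let $p\in(0,1)$, $q\in(0,1]$ and $v:=p/(1-p)$. The random-cluster measure~\cite{Grimmett} on $G$ is
\begin{equation}
\pi(\omega)\propto v^{|\omega|}q^{k(\omega)},\qquad\omega\subseteq E\;.
\end{equation}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $l^2(\pi)$. Conditioning on the states of some edges
gives the random-cluster measure on the minor in which the open ones are contracted and the closed ones deleted. Given all other edges, $e$
is open with probability $p$ if its endpoints are connected without it, and with probability $p/(p+q(1-p))$ otherwise. Throughout, $\kappa$
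is a number with
\begin{equation}
\label{eq:kappa}
0<\kappa\le\min\{p,\,q(1-p)\}\;.
\end{equation}
Each state of an edge then has conditional probability at least $\kappa$, a property we call \emph{finite energy}.

Let $P_e$ be the conditional expectation given all edges except $e$. The \emph{heat-bath dynamics} is the stationary Markov chain
$(Z_s)_{s\ge0}$ with transition matrix $P:=|E|^{-1}\sum_eP_e$. For non-constant $f$, the \emph{autocorrelation function} and (integrated)
\emph{autocorrelation time} are
\begin{equation}
\rho_f(s):=\frac{\cov(f(Z_0),f(Z_s))}{\var(f)}\;,\qquad\tau_f:=\frac12+\sum_{s\ge1}\rho_f(s)\;.
\end{equation}
As in~\cite{EG}, a sequence of observables on growing graphs \emph{speeds up} if $\tau_f=o(|E|)$. Since $P$ is an average of orthogonal
projections, $\rho_f$ is non-negative and non-increasing, so that
\begin{equation}
\label{eq:rho tau}
\rho_f(s)\le\tau_f/s,\qquad s\ge1\;.
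\end{equation}
Speeding up therefore implies $\rho_f(\lceil t|E|\rceil)\to0$ for each fixed $t>0$, which is noise sensitivity.

\subsection{Results}
\label{subsec:results}
Let $\sS_2:=\sum_C|C|^2$, where the sum is over all clusters. On $\TT^2_L$, let $\sX_n$ be the event that the rectangle
$[0,n+1]\times[0,n]$ contains an open path joining its left and right sides. Our result for the square lattice is the following.

\begin{theorem}
\label{thm:square}
Fix $q\in(0,1]$, and consider the heat-bath dynamics on $\TT^2_L$ at the self-dual point $v=\sqrt q$. Let $f_L$ be any one of:
\begin{enumerate}[label=(\roman*)]
\item the sum of squared cluster sizes, $\sS_2$;
\item the size of the cluster at the origin, $|C_0|$;
\item the indicator of $\sX_{n_L}$, where $n_L\le L/2$ and $n_L\to\infty$.
\end{enumerate}
Then $\tau_{f_L}=o(L^2)$ as $L\to\infty$, and there are integers $s_L=o(L^2)$ for which $\rho_{f_L}(s_L)\to0$.
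\end{theorem}

The crossing events are non-degenerate; see~\eqref{eq:crossing}. Our second result covers all transitive graphs of bounded degree, and in
particular $\TT^d_L$ for every $d$.

\begin{theorem}
\label{thm:transitive}
Fix $\Delta\ge1$ and $\kappa>0$. Let $G$ be a simple vertex-transitive graph of degree $\Delta$ with a marked vertex $0$, and let $p$ and
$q\le1$ satisfy~\eqref{eq:kappa}. Let $f$ be either $\sS_2$ or $|C_0|$. Then for all $h\in(0,1)$
\begin{equation}
\label{eq:main bound}
\frac{\tau_f}{|E|}\ll\frac{1}{h^4\,\EE|C_0|^2}+\Big(\log\frac{\e}{M(h)}\Big)^{-\kappa/16},\qquad
M(h):=\EE\big[1-(1-h)^{|C_0|}\big]\;,
\end{equation}
with an implied constant depending only on $\Delta$ and $\kappa$. Along any sequence of such graphs and parameters with $|E|\to\infty$,
$$
\tau_f=\begin{cases}
\Theta(|E|),&\text{if $\EE|C_0|^4$ is bounded},\\
o(|E|),&\text{if $|C_0|$ is tight and $\EE|C_0|^2\to\infty$}.
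\end{cases}
$$
\end{theorem}

The first case describes the subcritical regime. The second describes a continuous phase transition, at which large clusters dominate the
moments but occupy a vanishing fraction of the vertices. If $\pi(|C_0|\ge n)\ll n^{-a}$ for some $a>0$, then taking
$h=(\EE|C_0|^2)^{-1/8}$ gives $\tau_f\ll|E|\,(\log\EE|C_0|^2)^{-\kappa/16}$.

\begin{remark}
Three things are left open. First, \cite{DGS} predicts that $\tau_f/|E|$ decays as a power of $L$, and we do not prove this. For $q=1$, the
bounds of~\cite{SS,EG} are polynomial and hence stronger than ours. Second, for $q<1$ and $d\ge3$ we do not prove that the transition is
continuous, so that on those tori theorem~\ref{thm:transitive} remains a criterion. Third, the method does not apply to $q>1$.
\end{remark}

\section{Spectral estimates}
\subsection{Autocorrelations}
\label{subsec:autocorrelations}
It is convenient to work with an auxiliary chain in which open edges close at rate $1$. Up to and including~\eqref{eq:poincare}, we allow
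edge-dependent weights $v_e>0$, so that $\pi(\omega)\propto q^{k(\omega)}\prod_{e\in\omega}v_e$. Define
$$
\nabla_eg(\omega):=g(\omega\cup e)-g(\omega\setminus e)\;,\qquad
c_e(\omega):=\one(e\notin\omega)\,\frac{\pi(\omega\cup e)}{\pi(\omega)}\;.
$$
For a closed edge, $c_e=v_e/q$ if $e$ joins distinct clusters, and $c_e=v_e$ otherwise. If $F$ does not depend on the state of $e$, then
pairing $\omega$ with $\omega\cup e$ shows that for any $f$
\begin{equation}
\label{eq:parts}
\EE[f\,(\one_e-c_e)F]=\EE[c_e\,F\,\nabla_ef]=\EE[\one_e\,F\,\nabla_ef]\;.
\end{equation}
Consequently, the operator $\sL g:=\sum_e(\one_e-c_e)\nabla_eg$ satisfies
\begin{equation}
\langle f,\sL g\rangle=\sE(f,g):=\sum_e\EE[c_e\nabla_ef\,\nabla_eg]=\sum_e\EE[\one_e\nabla_ef\,\nabla_eg]\;.
\end{equation}
We abbreviate $\sE(g):=\sE(g,g)$. The operator $\sL$ is self-adjoint and non-negative, and it is invertible on functions of mean zero.

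A \emph{bundle} of $\omega$ is the set of all edges joining a given pair of distinct adjacent clusters. For $e\ne e'$, let
$r_{ee'}(\omega):=c_e(\omega)\,c_{e'}(\omega\cup e)$. Opening $e$ changes $c_{e'}$ only if it connects the endpoints of $e'$. Hence
\begin{equation}
\label{eq:r}
r_{ee'}=\begin{cases}q\,c_ec_{e'},&\text{if $e$ and $e'$ lie in the same bundle},\\c_ec_{e'},&\text{otherwise}.\end{cases}
\end{equation}
The next lemma is an instance of the Bochner identity of Boudou, Caputo, Dai Pra and Posta~\cite{BCDP}. What matters for us is that every
term in it is non-negative when $q\le1$.

\begin{lemma}
\label{lem:bochner}
For any function $u$,
\begin{multline}
\label{eq:bochner}
\|\sL u\|^2=\EE\bigg[\sum_e(1+v_e)\,c_e(\nabla_eu)^2+\sum_{e\ne e'}r_{ee'}(\nabla_e\nabla_{e'}u)^2\\
+(1-q)\sum_{B}\Big(\sum_{e\in B}c_e\nabla_eu\Big)^2\bigg]\;,
\end{multline}
where the second sum is over ordered pairs and the third is over the bundles of $\omega$.
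\end{lemma}
\begin{proof}
Expand $\|\sL u\|^2=\sum_{e,e'}\EE[(\one_e-c_e)(\one_{e'}-c_{e'})\nabla_eu\,\nabla_{e'}u]$. The term with $e=e'$ equals
$\EE[(c_e+c_e^2)(\nabla_eu)^2]$. For $e\ne e'$, fix $\omega$ in which both edges are closed, and put $a=\nabla_eu(\omega)$,
$b=\nabla_{e'}u(\omega)$, $z=\nabla_e\nabla_{e'}u(\omega)$ and $r=r_{ee'}(\omega)$. The four configurations which agree with $\omega$ off
$\{e,e'\}$ together contribute $\pi(\omega)$ times
$$
c_ec_{e'}ab-ra(b+z)-r(a+z)b+r(a+z)(b+z)=(c_ec_{e'}-r)ab+rz^2\;.
$$
By~\eqref{eq:r}, the terms $(c_ec_{e'}-r)ab$ are the off-diagonal terms of the last sum in~\eqref{eq:bochner}. Its diagonal terms are
accounted for by noting that $c_e^2=v_ec_e+(1-q)c_e^2$ if $e$ lies in a bundle, and $c_e^2=v_ec_e$ otherwise.
\end{proof}

In particular $\|\sL u\|^2\ge\langle u,\sL u\rangle$, so every non-zero eigenvalue of $\sL$ is at least $1$. This is the Poincar\'e
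inequality
\begin{equation}
\label{eq:poincare}
\var(g)\le\sE(g)\;,
\end{equation}
which is also a known consequence of log-concavity; see~\cite{ALOV,CCYZ}. We now return to $v_e=v$.

\begin{lemma}
\label{lem:tau}
If $f$ has mean $0$ and variance $1$, then
$$
\frac1{\sE(f)}\le\frac{\tau_f+1/2}{|E|}\le\frac{\langle f,\sL^{-1}f\rangle}{\kappa}\le\frac1\kappa\;.
$$
\end{lemma}
\begin{proof}
Let $\sH:=|E|(I-P)$. Summing the geometric series gives $\tau_f+1/2=|E|\langle f,\sH^{-1}f\rangle$. Moreover,
$$
\langle g,\sH g\rangle=\sum_e\EE\Big[\frac{c_e}{1+c_e}(\nabla_eg)^2\Big]\;,
$$
so finite energy gives $\kappa\sL\le\sH\le\sL$. Hence $\sL^{-1}\le\sH^{-1}\le\kappa^{-1}\sL^{-1}$ on functions of mean zero. Finally,
$1/\sE(f)\le\langle f,\sL^{-1}f\rangle\le1$ by the Cauchy--Schwarz inequality and~\eqref{eq:poincare}.
\end{proof}

\subsection{Randomised cluster-query algorithms}
\label{subsec:algorithms}
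Given $U\subseteq V$, consider the algorithm which explores the cluster of every vertex of $U$. Let $K:=\bigcup_{x\in U}C_x$. The algorithm
queries the set $J=J(U,\omega)$ of edges with at least one endpoint in $K$. Let $\sF$ be the $\sigma$-algebra generated by
$(U,\omega\cap J)$; note that this pair determines $K$ and $J$. Our key result is the following localised Poincar\'e inequality.

\begin{theorem}
\label{thm:local}
Let $p\in(0,1)$ and $q\in(0,1]$. For any finite graph, any $U\subseteq V$ and any function $g$,
$$
\var\big(\EE[g\mid\sF]\big)\le(1-p)\,\EE\sum_{e\in\omega\cap J}(\nabla_eg)^2\;.
$$
\end{theorem}

To use it, we must know that a function of bounded energy cannot concentrate on a rare event. For $\delta\in(0,1]$, let
$$
\eta(\delta):=\big(\log(\e/\delta)\big)^{-\kappa/8}\;.
$$

\begin{lemma}
\label{lem:rare}
Let $q\in(0,1]$. On any finite graph, let $\psi$ be a function with values in $[0,1]$ and $\EE\psi\le\delta\le1$. Then for any function
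$\varphi$,
$$
\EE[\varphi^2\psi]\ll\eta(\delta)\,\big(\|\varphi\|^2+\sE(\varphi)\big)\;,
$$
with an absolute implied constant.
\end{lemma}

Theorem~\ref{thm:local} and lemma~\ref{lem:rare} are proved in section~\ref{sec:proofs}. We now randomise $U$, and adopt the terminology
of~\cite{SS,EG}.

\begin{definition}
Let $U$ be a random subset of $V$, independent of $\omega$. Its \emph{revealment}, and the \emph{predictability} of a non-constant function
$f$, are
$$
\delta:=\max_{e\in E}\PP(e\in J)\;,\qquad\epsilon_f:=\frac{\EE[\var(f\mid\sF)]}{\var(f)}\;.
$$
\end{definition}

\begin{proposition}
\label{prop:revealment}
Let $q\in(0,1]$. For any finite graph, any random set $U$ of revealment $\delta>0$, and any non-constant $f$,
$$
\frac{\tau_f}{|E|}\ll\epsilon_f+\big(\log(\e/\delta)\big)^{-\kappa/16}\;,
$$
with an implied constant depending only on $\kappa$.
\end{proposition}
\begin{proof}
Normalise $f$ to have mean $0$ and variance $1$. Let $g:=\sL^{-1}f$, which has mean zero, and let $T:=\langle f,g\rangle=\sE(g)$.
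By~\eqref{eq:poincare}, $\|g\|^2\le T$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}
\label{eq:T}
T=\EE\big[f\,\EE[g\mid\sF]\big]+\EE\big[(f-\EE[f\mid\sF])\,g\big]\le\Big(\EE\big[\EE[g\mid\sF]^2\big]\Big)^{1/2}+\sqrt{\epsilon_fT}\;.
\end{equation}
Let $\psi_e(\omega):=\PP(e\in J\mid\omega)$. Write $\EE^e$ and $\sE^e$ for the expectation and Dirichlet form of
$\pi(\,\cdot\mid e\in\omega)$, the random-cluster measure on $G/e$. Then $\EE^e\psi_e\le\min\{1,\delta/\kappa\}$. We apply
theorem~\ref{thm:local} for each value of $U$, and then lemma~\ref{lem:rare} on each $G/e$, to obtain
\begin{align*}
\EE\big[\EE[g\mid\sF]^2\big]&\le\sum_e\pi(e\in\omega)\,\EE^e\big[(\nabla_eg)^2\psi_e\big]\\
&\ll\eta(\delta)\sum_e\pi(e\in\omega)\Big(\EE^e[(\nabla_eg)^2]+\sE^e(\nabla_eg)\Big)\\
&=\eta(\delta)\,\EE\Big[\sum_e\one_e(\nabla_eg)^2+\sum_{e\ne e'}\one_e\one_{e'}(\nabla_e\nabla_{e'}g)^2\Big]\;.
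\end{align*}
The last expectation is unchanged if $\one_e$ is replaced by $c_e$ in the first sum, and $\one_e\one_{e'}$ by $r_{ee'}$ in the second. By
lemma~\ref{lem:bochner} it is thus at most $\|\sL g\|^2=1$. Since $\sqrt{\epsilon_fT}\le(\epsilon_f+T)/2$, equation~\eqref{eq:T} now yields
$T\ll\epsilon_f+\sqrt{\eta(\delta)}$, and lemma~\ref{lem:tau} completes the proof.
\end{proof}

\begin{remark}
Taking $g=\sum_e\cov(f,\one_e)\one_e$ in theorem~\ref{thm:local} shows that if $\epsilon_f=0$ then
$\sum_e\cov(f,\one_e)^2\le\delta\var(f)$. This extends the first level of the Schramm--Steif theorem to $q\le1$, with no logarithmic loss.
Letting $q\to0$ with $v/q$ fixed, this bound and theorem~\ref{thm:local} also hold for weighted spanning forests.
\end{remark}

\section{Transitive graphs}
\label{sec:transitive}
In this section we prove theorem~\ref{thm:transitive}. Implied constants depend only on $\Delta$ and $\kappa$. We first bound the variances
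from below.

\begin{lemma}
\label{lem:variance}
In the setting of theorem~\ref{thm:transitive}, $\var(|C_0|)\gg\EE|C_0|^2$ and $\var(\sS_2)\gg|V|\,\EE|C_0|^2$.
\end{lemma}
\begin{proof}
Comparing two independent copies gives $\var(|C_0|)\ge\frac12\pi(|C_0|=1)\,\EE(|C_0|-1)^2$. By finite energy, both $\pi(|C_0|=1)$ and
$\pi(|C_0|\ge2)$ are bounded below, and the first claim follows.

For the second, choose a set $I$ of pairwise non-adjacent vertices with $|I|\ge|V|/(\Delta+1)$. Let $I'$ consist of the vertices of $I$ which
meet at most one open edge. Let $\sA$ be generated by $I'$ and the states of the edges not meeting $I'$. Given $\sA$, the vertices
$x\in I'$ make independent choices: $x$ is isolated with weight $1$, or attached to any one neighbour with weight $v/q$.

For $x\in I'$, let $b_x$ be the largest size of the cluster of a neighbour of $x$, after all edges meeting $I'$ have been closed. This is
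$\sA$-measurable. Attaching $x$ to that neighbour, rather than leaving it isolated, increases $\sS_2$ by at least $2b_x$, whatever the
other choices. The variance of a function of independent variables is at least the sum of the variances of its conditional expectations
given each single variable. Therefore
$$
\var(\sS_2)\ge\EE\var(\sS_2\mid\sA)\gg\sum_{x\in I}\EE\big[\one(x\in I')\,b_x^2\big]\;.
$$
Now fix $x\in I$, and let $\omega'$ be obtained from $\omega$ by closing the edges at $x$. In $\omega'$ we have $x\in I'$, and some neighbour
of $x$ has a cluster of size at least $|C_x(\omega)|/(\Delta+1)$. Removing the vertices of $I'$, which are leaves, reduces this size by a
factor of at most $\Delta+1$. Hence $b_x(\omega')\ge|C_x(\omega)|/(\Delta+1)^2$. The map $\omega\mapsto\omega'$ is at most
$2^\Delta$-to-one and $\pi(\omega')\gg\pi(\omega)$. So $\EE[\one(x\in I')b_x^2]\gg\EE|C_0|^2$, as required.
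\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:transitive}]
Closing an open edge affects cluster sizes only if the edge is a bridge. A cluster $C$ has fewer than $|C|$ bridges, and closing one changes
$\sS_2$ by at most $|C|^2$. On any graph, therefore,
\begin{equation}
\label{eq:energies}
\sE(\sS_2)\le\EE\sum_C|C|^5=\sum_x\EE|C_x|^4\;,\qquad\sE(|C_0|)\le\EE|C_0|^3\;.
\end{equation}
If $\EE|C_0|^4$ is bounded, then~\eqref{eq:energies} and lemma~\ref{lem:variance} show that $\sE(f)/\var(f)$ is bounded, and
lemma~\ref{lem:tau} gives $\tau_f=\Theta(|E|)$.

To prove~\eqref{eq:main bound}, let $U$ contain each vertex independently with probability $h$. This ghost-field exploration was used in a
related way by Hutchcroft~\cite{Hutchcroft}. Each vertex belongs to $K$ with probability $M(h)$, so $\delta\le2M(h)$. Given $\sF$, the
configuration on $V\setminus K$ has the random-cluster law of the induced subgraph. Applying~\eqref{eq:poincare} and~\eqref{eq:energies} on
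that subgraph gives
$$
\EE[\var(\sS_2\mid\sF)]\le\sum_x\EE\big[|C_x|^4\,\one(x\notin K)\big]=|V|\,\EE\big[|C_0|^4(1-h)^{|C_0|}\big]\ll|V|\,h^{-4}\;.
$$
Since $\sF$ determines $|C_0|$ when $0\in K$, we also have
$$
\EE[\var(|C_0|\mid\sF)]\le\EE\big[|C_0|^2(1-h)^{|C_0|}\big]\le h^{-2}\;.
$$
By lemma~\ref{lem:variance}, in both cases $\epsilon_f\ll h^{-4}/\EE|C_0|^2$. Equation~\eqref{eq:main bound} now follows from
proposition~\ref{prop:revealment}.

If $|C_0|$ is tight along a sequence, then $M(h)\to0$ as $h\to0$, uniformly along the sequence. If also $\EE|C_0|^2\to\infty$, we take the
limit along the sequence in~\eqref{eq:main bound} and then let $h\to0$, to conclude that $\tau_f=o(|E|)$.
\end{proof}

\section{The square lattice}
\label{sec:square}
We now prove theorem~\ref{thm:square}. Throughout this section $v=\sqrt q$, and implied constants may depend on $q$. The main task is to check
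that $|C_0|$ is tight. We assemble this static fact from known results on log-concave measures and on the six-vertex model, and claim no
novelty for it.

On a square-lattice torus, the interfaces between $\omega$ and its dual $\omega^*$ form a family of loops which covers the medial lattice. Let
$\ell(\omega)$ be their number. Euler's formula gives $\ell(\omega)=|\omega|+2k(\omega)-|V|-2\gamma(\omega)$, where
$\gamma(\omega)\in\{0,1\}$ is the genus of a thin neighbourhood of $(V,\omega)$. Thus
\begin{equation}
\label{eq:loops}
\pi(\omega)\propto q^{\ell(\omega)/2}\,q^{\gamma(\omega)}\;.
\end{equation}
Since $\ell(\omega^*)=\ell(\omega)$, duality changes probabilities by a factor between $q$ and $1/q$. The complement of $\sX_n$ is the event
that $\omega^*$ crosses a rotated copy of the same rectangle. Hence, for large $L$ and $n\le L/2$,
\begin{equation}
\label{eq:crossing}
\frac q{1+q}\le\pi(\sX_n)\le\frac1{1+q}\;.
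\end{equation}

We shall also use a slightly different torus measure. For even $N$, colour the faces of $\TT^2_N$ as a chessboard. The black faces, with
diagonal adjacency, form a tilted square-lattice torus $G_N$ with $N^2/2$ vertices, whose medial lattice is $\TT^2_N$. The non-contractible
loops of a configuration on $G_N$ are parallel. Their number $2m(\omega)$ is even, and is at most $2N$. Define
\begin{equation}
\mu_N(\omega)\propto q^{(\ell(\omega)-2m(\omega))/2}\binom{2m(\omega)}{m(\omega)}\;.
\end{equation}
This measure is translation invariant. By~\eqref{eq:loops}, its density with respect to the random-cluster measure on $G_N$ is at most
$\e^{O(N)}$.

\begin{lemma}
\label{lem:limit}
The random-cluster measures on $\TT^2_L$, and the measures $\mu_N$, converge locally to a common limit $\pi_\infty$ on $\ZZ^2$.
\end{lemma}
\begin{proof}
We use the following concentration inequality. Adjoin to $\omega$ a uniformly chosen subset of size $|E|-|\omega|$ of a second copy of $E$.
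For $q\le1$, the resulting law on sets of size $|E|$ is strongly log-concave, because its generating polynomial is the polarisation of the
homogeneous multivariate Tutte polynomial~\cite[theorem 4.10 and proposition 3.1]{BH}. The concentration bound of Cryan, Guo and
Mousa~\cite{CGM} for such laws shows that if $|\nabla_eF|\le a$ for all $e$, then
\begin{equation}
\label{eq:concentration}
\pi(|F-\EE F|\ge t)\le2\exp\Big(-\frac{c_0t^2}{a^2|E|}\Big)\;,
\end{equation}
where $c_0>0$ is an absolute constant.

Fix an event $A$ depending on finitely many edges of $\ZZ^2$, and allow constants to depend on $A$. Let $G$ be $\TT^2_L$ or $G_N$, with
random-cluster measure $\pi$. Let $F$ be the fraction of the translates of $A$ which occur, so that $|\nabla_eF|\ll1/|V|$. If $\nu$ is a
probability measure with $\nu\le\e^D\pi$, then integrating~\eqref{eq:concentration} gives
\begin{equation}
\label{eq:transport}
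|\EE_\nu F-\pi(A)|\ll\sqrt{(D+1)/|V|}\;.
\end{equation}
Taking $\nu=\mu_N$ shows that $\mu_N(A)-\pi(A)\to0$ on $G_N$.

Next fix $j$, and pack $G$ with disjoint $j\times j$ boxes covering all but $o(|V|)$ vertices. Let $\nu$ be $\pi$ conditioned on all edges
outside the boxes being closed. For large $G$ there are at most $3|V|/j$ such edges, so finite energy allows us to take $D\ll|V|/j$. Under
$\nu$, each box carries its own random-cluster measure. Hence $\EE_\nu F=a_j+O(1/j)+o(1)$, for a number $a_j$ which does not depend on $G$.
By~\eqref{eq:transport}, $\limsup|\pi(A)-a_j|\ll j^{-1/2}$ along both families of tori. Since $j$ is arbitrary, the limits exist and agree.
\end{proof}

The next lemma uses the correspondence of Baxter, Kelland and Wu~\cite{BKW}. Lis~\cite{Lis} used it to transfer information from the
random-cluster model with $q\ge1$ to the six-vertex model. We use it in the opposite direction.

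\begin{lemma}
\label{lem:two point}
As $|x-y|\to\infty$ we have $\pi_\infty(x\leftrightarrow y)\ll(\log|x-y|)^{-1/2}$.
\end{lemma}
\begin{proof}
Write $\sqrt q=2\cos\lambda$ with $\lambda\in[\pi/3,\pi/2)$, and set $c:=2\cos(\lambda/2)\in[1,2]$ and $\alpha:=\pi/2-\lambda>0$. A
\emph{height function} is an integer-valued function $H$ on the faces of $\TT^2_N$ which is even on black faces and changes by $\pm1$ across
each edge. Its weight $W(H)$ is the product of a factor $c$ for each vertex at which both diagonal pairs of faces have equal heights. Up to
additive constants, this defines the balanced six-vertex model, whose expectation we denote by $\EE^{\mathrm{6V}}_N$. By~\cite[theorem
1.1]{DKMO}, for $c\in[1,2]$, all even $N$, and all faces $x,y$ at distance $\operatorname{dist}(x,y)\ge2$,
\begin{equation}
\label{eq:delocalisation}
\EE^{\mathrm{6V}}_N\big[(H(x)-H(y))^2\big]\gg\log\operatorname{dist}(x,y)\;.
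\end{equation}

Let $x$ and $y$ be black faces. We first show that
\begin{equation}
\label{eq:bkw}
\mu_N(x\leftrightarrow y)\le\EE^{\mathrm{6V}}_N\big[\e^{\ii\alpha(H(x)-H(y))}\big]\;.
\end{equation}
Orient the loops of $\omega$, and give each left or right turn the weight $\e^{\ii\lambda/4}$ or $\e^{-\ii\lambda/4}$ respectively. A
contractible loop has weight $\e^{\pm\ii\lambda}$, and a non-contractible loop has weight $1$. The oriented loops are the level lines of a
height function precisely when half of the non-contractible loops point in each direction. Conversely, given $H$, a vertex at which both
diagonal pairs agree can be resolved into loop segments in two ways, of total weight $\e^{\ii\lambda/2}+\e^{-\ii\lambda/2}=c$. Any other
vertex can be resolved in one way, of weight $1$. So the oriented loop configurations which give $H$ have total weight $W(H)$.

Summing instead over the admissible orientations for fixed $\omega$ gives the weight defining $\mu_N$. The right-hand side
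of~\eqref{eq:bkw} is therefore the $\mu_N$-expectation of a product of the following factors.
\begin{enumerate}[label=(\roman*)]
\item A contractible loop enclosing exactly one of $x$ and $y$ contributes $\cos(\lambda\pm\alpha)/\cos\lambda\ge0$. Other contractible
loops contribute $1$.
\item The non-contractible loops cut the torus into annuli. Join $x$ to $y$ by a path which crosses each of these loops at most once, and
crosses none if $x$ and $y$ lie in the same annulus. Let $S$ be the set of loops crossed. The contribution is the mean of
$\exp(\ii\alpha\sum_{i\in S}\sigma_i)$, where $\sigma$ is a uniform sequence of $2m$ signs with sum zero. One can sample $\sigma$ by
choosing a uniform perfect matching of the loops, and then giving each pair opposite signs, independently and uniformly. Given the matching,
the mean is a power of $\cos\alpha$, and so is non-negative.
\end{enumerate}
All factors are non-negative, and all equal $1$ when $x\leftrightarrow y$. This proves~\eqref{eq:bkw}.

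Now let $w_j$ be the probability that $H(x)-H(y)=2j$. At each vertex at most one diagonal pair has unequal heights, so
$W(H)\propto\prod c^{-|H(z)-H(z')|/2}$, where the product is over diagonal pairs $zz'$. As $c\ge1$, it follows that
$W(H\vee H')W(H\wedge H')\ge W(H)W(H')$. For $j<j'$, apply the four functions theorem~\cite{AD} to the sets $\{H(y)=0,\,H(x)=2j\}$ and
$\{H(y)=-2,\,H(x)=2j'-2\}$. This gives $w_jw_{j'}\le w_{j+1}w_{j'-1}$, so $(w_j)$ is log-concave with no internal zeros. Such a law is
unimodal, and its largest atom is at most a constant divided by its standard deviation~\cite{BMM}. Summation by parts
and~\eqref{eq:delocalisation} then yield
$$
|1-\e^{2\ii\alpha}|\,\Big|\sum_jw_j\e^{2\ii\alpha j}\Big|\le\sum_j|w_j-w_{j-1}|=2\max_jw_j\ll(\log\operatorname{dist}(x,y))^{-1/2}\;.
$$
Finally, $\{x\leftrightarrow y\}$ is an increasing union of local events, so lemma~\ref{lem:limit} gives
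$\pi_\infty(x\leftrightarrow y)\le\liminf_N\mu_N(x\leftrightarrow y)$. The result follows from~\eqref{eq:bkw}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:square}]
The measure $\pi_\infty$ inherits translation invariance and finite energy from the tori $\TT^2_L$. By the Burton--Keane
theorem~\cite{BK}, it almost surely has at most one infinite cluster. So for any box $\Lambda$, Jensen's inequality gives
$$
\pi_\infty(|C_0|=\infty)^2\le\frac1{|\Lambda|^2}\sum_{x,y\in\Lambda}\pi_\infty(|C_x|=|C_y|=\infty)
\le\frac1{|\Lambda|^2}\sum_{x,y\in\Lambda}\pi_\infty(x\leftrightarrow y)\;.
$$
By lemma~\ref{lem:two point}, the right-hand side tends to zero as $\Lambda$ grows. Thus $C_0$ is finite $\pi_\infty$-almost surely. Since the
events $\{|C_0|\ge n\}$ are local, lemma~\ref{lem:limit} shows that $|C_0|$ is tight on the tori $\TT^2_L$.

Let $n=\lfloor L/2\rfloor$. On $\sX_n$, one of the $n+1$ vertices on the left side of the rectangle lies in a cluster of size at least $n$.
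Equation~\eqref{eq:crossing} therefore gives $\pi(|C_0|\ge n)\gg1/n$, and so $\EE|C_0|^2\gg L$. Theorem~\ref{thm:transitive} now shows that
$\tau_{f_L}=o(L^2)$ in cases (i) and (ii).

For case (iii), let $U$ be the vertex set of a uniformly chosen column of the rectangle. Every left-right crossing meets $U$, so the
predictability is zero. If $x\in K$ and $|C_x|\le j$, then the column is within distance $j$ of $x$. Hence, for every $j$,
$$
\delta\le2\,\pi(|C_0|>j)+\frac{2(2j+1)}{n_L+2}\;.
$$
By tightness $\delta\to0$, and proposition~\ref{prop:revealment} gives $\tau_{f_L}=o(L^2)$.

In all three cases, the statement about $\rho_{f_L}$ follows from~\eqref{eq:rho tau} with $s_L=\lceil L\sqrt{\tau_{f_L}}\rceil$.
\end{proof}

\section{Proofs of the localised Poincar\'e and rare-event inequalities}
\label{sec:proofs}

\begin{proof}[Proof of theorem~\ref{thm:local}]
Split the generator as $\sL=\sL_J+\sL'$, where
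$$
\sL_Ju:=\sum_{e\in J}(\one_e-c_e)\nabla_eu\;,\qquad\sL'u:=\sum_{e\notin J}(\one_e-c_e)\nabla_eu\;,
$$
and $J=J(U,\omega)$ depends on the configuration at which the sums are evaluated. We have $e\in J$ exactly when an endpoint of $e$ is
connected to $U$ without using $e$. This event does not depend on the state of $e$, so~\eqref{eq:parts} gives
\begin{equation}
\label{eq:EJ}
\langle g,\sL_Ju\rangle=\sE_J(g,u):=\EE\sum_{e\in J}c_e\nabla_eg\,\nabla_eu=\EE\sum_{e\in\omega\cap J}\nabla_eg\,\nabla_eu\;.
\end{equation}
The bilinear form $\sE_J$ is symmetric and non-negative.

Now condition on $\sF$. All edges between $K$ and $V\setminus K$ are closed, and $\omega\setminus J$ has the random-cluster law of the
subgraph $G'$ induced by $V\setminus K$. For edges of $G'$, the quantities $c_e$ and $r_{ee'}$ are the same whether computed in $G$ or in
$G'$. Thus $\sL'$ is the operator $\sL$ of the graph $G'$, acting on $u$ with $\omega\cap J$ held fixed. In particular,
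\begin{equation}
\label{eq:mean zero}
\EE[\sL'u\mid\sF]=0\;.
\end{equation}

Moreover, lemma~\ref{lem:bochner} applied on $G'$ computes $\EE[(\sL'u)^2\mid\sF]$. Because $K$ is a union of clusters, \emph{each bundle of
$\omega$ is either contained in $J$ or disjoint from $J$}, and those disjoint from $J$ are exactly the bundles of $\omega\setminus J$ in
$G'$. Averaging over $\sF$, we see that $\|\sL'u\|^2$ is the right-hand side of~\eqref{eq:bochner} with every term involving an edge of $J$
deleted. Since $q\le1$, all the deleted terms are non-negative. Those deleted from the first sum have expectation $(1+v)\sE_J(u,u)$.
Therefore
\begin{equation}
\label{eq:comparison}
\|\sL'u\|^2\le\|\sL u\|^2-(1+v)\,\sE_J(u,u)\;.
\end{equation}

We may assume that $g$ has mean zero, and choose $u$ with $\sL u=g$. By~\eqref{eq:mean zero}, $\EE[g\mid\sF]=\EE[\sL_Ju\mid\sF]$. Expanding
$\|\sL'u\|^2=\|g-\sL_Ju\|^2$, and using~\eqref{eq:EJ} and~\eqref{eq:comparison}, we obtain
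\begin{align*}
\var\big(\EE[g\mid\sF]\big)\le\|\sL_Ju\|^2&=\|\sL'u\|^2-\|\sL u\|^2+2\langle g,\sL_Ju\rangle\\
&\le2\,\sE_J(g,u)-(1+v)\,\sE_J(u,u)\\
&\le\frac{\sE_J(g,g)}{1+v}\;,
\end{align*}
where the last step follows by completing the square. As $1/(1+v)=1-p$, this is the stated inequality.
\end{proof}

It remains to prove lemma~\ref{lem:rare}. For product measures it would follow from hypercontractivity. We derive a weak form of
hypercontractivity by revealing edges in random order, in the spirit of the pathwise method of Eldan and Gross~\cite{EldanGross} and the
localisation schemes of Chen and Eldan~\cite{ChenEldan}.

\begin{proof}[Proof of lemma~\ref{lem:rare}]
We begin with a level-one inequality, which holds on every graph. Let $Y=\sum_ea_e\one_e$ and $|a|^2=\sum_ea_e^2$. Tilting $\pi$ by
$\e^{sY}$ gives a random-cluster measure with edge-dependent weights, under which $\var(Y)\le|a|^2$ by~\eqref{eq:poincare}. Integrating twice
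in $s$ gives $\EE\,\e^{Y-\EE Y}\le\e^{|a|^2/2}$. For a non-empty event $B$, choose $a_e=\pi(e\in\omega\mid B)-\pi(e\in\omega)$. Then
$\EE[Y\mid B]-\EE Y=|a|^2$, and Jensen's inequality gives $\pi(B)\,\e^{|a|^2}\le\e^{|a|^2/2}$. That is,
\begin{equation}
\label{eq:level one}
\sum_e\big(\pi(e\in\omega\mid B)-\pi(e\in\omega)\big)^2\le2\log\frac1{\pi(B)}\;.
\end{equation}

Now reveal the state of each edge at an independent exponential time of mean $1$. Let $\sG_t$ be the information available at time $t$, and
let $M_t:=\PP(B\mid\sG_t)$. The revealed edges and their states form a finite Markov chain, and given $\sG_t$ the unrevealed edges have a
random-cluster law on a minor of $G$. Suppose $M_t>0$, and set $m_e=\PP(e\in\omega\mid\sG_t)$ and $m'_e=\PP(e\in\omega\mid\sG_t,B)$.
Revealing $e$ multiplies $M_t$ by $1+X_e$, where $X_e\ge-1$ has conditional mean zero and conditional variance
$(m_e'-m_e)^2/(m_e(1-m_e))$. Finite energy gives $m_e(1-m_e)\ge\kappa/2$. Applying~\eqref{eq:level one} on the minor, we get
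$$
\sum_{e\text{ unrevealed}}\EE[X_e^2\mid\sG_t]\le b\log\frac1{M_t}\;,\qquad b:=\frac4\kappa\;.
$$
Fix $T\ge0$, and let $\theta_t:=\e^{b(t-T)}\in(0,1]$ for $t\in[0,T]$. For $\theta\in[0,1]$ and $x\ge-1$ we have
$(1+x)^{1+\theta}\le(1+x)(1+\theta x)=1+(1+\theta)x+\theta x^2$. Therefore
$$
\frac{\dd}{\dd t}\,\EE\big[M_t^{1+\theta_t}\big]\le\EE\Big[M_t^{1+\theta_t}\Big(b\,\theta_t\log M_t+\theta_t\,b\log\frac1{M_t}\Big)\Big]=0\;,
$$
where states with $M_t=0$ contribute nothing. Writing $\theta:=\theta_0=\e^{-bT}$, we conclude that for every event $B$
\begin{equation}
\label{eq:small sets}
\EE\big[\PP(B\mid\sG_T)^2\big]\le\pi(B)^{1+\theta}\;.
\end{equation}

Let $R:=\frac12\log(1/\delta)$. We may assume $R\ge1$, since otherwise the lemma is trivial. Let $A:=\{\psi>\e^{-R}\}$ and
$g:=\varphi\,\one(A)$. Then $\pi(A)\le\e^{-R}$ by Markov's inequality, and
\begin{equation}
\label{eq:split}
\EE[\varphi^2\psi]\le\e^{-R}\|\varphi\|^2+\|g\|^2\;.
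\end{equation}
Write $|g|=\int_0^\infty\one(|g|>x)\,\dd x$. Minkowski's inequality, \eqref{eq:small sets} and Chebyshev's inequality give
$$
\Big(\EE\big[\EE[g\mid\sG_T]^2\big]\Big)^{1/2}\le\int_0^\infty\min\Big\{\e^{-R},\frac{\|g\|^2}{x^2}\Big\}^{(1+\theta)/2}\dd x
=\Big(1+\frac1\theta\Big)\e^{-R\theta/2}\,\|g\|\;.
$$
On the other hand, each edge is unrevealed at time $T$ with probability $\e^{-T}$, independently of $\omega$. Applying~\eqref{eq:poincare} on
the minor therefore gives $\EE[\var(\varphi\mid\sG_T)]\le\e^{-T}\sE(\varphi)$. Combining the last two bounds,
\begin{align*}
\|g\|^2=\EE[g\varphi]&=\EE\big[\varphi\,\EE[g\mid\sG_T]\big]+\EE\big[g\,(\varphi-\EE[\varphi\mid\sG_T])\big]\\
&\le\|g\|\Big(\frac2\theta\,\e^{-R\theta/2}\,\|\varphi\|+\e^{-T/2}\sqrt{\sE(\varphi)}\Big)\;.
\end{align*}
Choose $T$ so that $\theta=R^{-1/2}$, which makes $\e^{-T}=R^{-\kappa/8}$. Then
$$
\|g\|^2\le8R\,\e^{-\sqrt R}\,\|\varphi\|^2+2R^{-\kappa/8}\,\sE(\varphi)\;.
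$$
Since $\kappa\le1/2$, substituting this into~\eqref{eq:split} proves the lemma.
\end{proof}

\end{document}
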